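\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{From flops to non-symplectic families in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of closed complex surfaces we find, for every $k\ge1$, elements of the $k$-th homotopy group of the diffeomorphism group that do not come from symplectomorphisms. The number of independent such elements grows exponentially with $k$.
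\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a family of compact complex surfaces over a disk, with smooth total space, whose central fiber $X_0$ is algebraic and has one ordinary double-point as its only singularity. Write $X$ for the minimal resolution of $X_0$ and $C\subset X$ for the exceptional $(-2)$-curve. Suppose that
\begin{equation}\label{eq:hyp}
p_g(X)>h^0(\mathcal O(K_X-C)),
\end{equation}
that is, some holomorphic $2$-form does not vanish along $C$. Symplectic forms will always induce the given orientation. Smirnov \cite{Sm} proved that if, in addition, $\pi_1(X)=0$ and $p_g(X)>1$, then
\begin{equation}\label{eq:map}
\pi_k(\Symp(X,\omega))\to\pi_k(\Diff(X))
\end{equation}
is not surjective for $k=1$. We extend this to all $k$, and we strengthen the conclusion.

Let $\Sigma_k\subset\pi_k(\Diff(X))$ be the subgroup generated by the images of $\pi_k(\Ham(X,\omega))$, where $\omega$ runs over \emph{all} symplectic forms on $X$. Recall that $\pi_k(\Ham)=\pi_k(\Symp)$ unless $k=1$ and $b_1(X)>0$. Let $\hAut(X)$ be the monoid of homotopy self-equivalences of $X$. Define integers $\ell_k(n)$ by
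\begin{equation}\label{eq:ell}
\prod_{k\text{ odd}}(1+z^k)^{\ell_k(n)}\prod_{k\text{ even}}(1-z^k)^{-\ell_k(n)}=\frac{1+z}{1-(n-1)z}.
\end{equation}
For $k\ge2$, the number $\ell_k(n)$ is the dimension of the degree $k$ part of the free graded Lie algebra on $n-1$ generators of degree one. For $n\ge 3$ it is therefore positive and asymptotic to $(n-1)^k/k$. The sequence $\ell_k(3)$ begins $3,3,2,3,6,11,18,30$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then the homomorphism \eqref{eq:map} is not surjective, for every $k\ge1$ and every symplectic form $\omega$. Moreover, $\pi_k(\Diff(X))/\Sigma_k$ has rank at least $\ell_k(3)$, and so does its image in the quotient of $\pi_k(\hAut(X))$ by the image of $\Sigma_k$.
\end{theorem}

Thus the families we construct cannot be deformed, even through homotopy equivalences, to products of families that are Hamiltonian for different forms. By Moser's fibration, the space of symplectic forms isotopic to $\omega$ also has non-zero homotopy groups in all positive degrees.

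Theorem \ref{thm:main} will be deduced from a statement with no complex geometry in it. Let $X$ be a closed symplectic $4$-manifold that is not diffeomorphic to a (blown-up) rational or ruled surface. Blowing down gives a minimal model $X'$, with $X=X'\#r\overline{\CP}{}^2$. Up to sign, the $r$ exceptional classes are the only classes of smoothly embedded $(-1)$-spheres in $X$ \cite{Li}. The usual minimal model of an algebraic surface has the same property \cite{FM}, and this property is all we use.

\begin{theorem}\label{thm:spheres}
With $X$ and $X'$ as above, suppose that $X'$ contains smoothly embedded $(-2)$-spheres $S_1,\dots,S_n$, $n\ge3$, such that
\begin{enumerate}
\item[(a)] their classes are linearly independent, and $S_i\cdot S_j\ne0$ for all $i,j$;
\item[(b)] some class $e\in H_2(X';\Q)$ with $e\cdot e\neq0$ is orthogonal to every $S_i$.
\end{enumerate}
Then for every $k\ge1$ the group $\pi_k(\Diff(X))/\Sigma_k$ has rank at least $\ell_k(n)$, and so does its image in the quotient of $\pi_k(\hAut(X))$ by the image of $\Sigma_k$.
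\end{theorem}

For example, a chain $C_1,\dots,C_n$ of $(-2)$-spheres in $X'$ suffices. The classes $C_1+\dots+C_i$ are represented by $(-2)$-spheres with mutual intersection numbers $-1$, and their span is negative definite, so (b) holds. For a second example take a smooth quintic in $\CP^3$, which has $b_2=53$. The monodromy group of the family of all smooth quintics is Zariski dense in the orthogonal group of the primitive homology \cite{Be}. So one can choose $n=52$ vanishing cycles satisfying (a), and (b) holds for the hyperplane class. The cokernel of \eqref{eq:map} then has rank at least $\ell_k(52)\sim51^k/k$.

Our families are iterated Samelson products of loops $\gamma_S$, one for each $(-2)$-sphere $S$. The loop $\gamma_S$ is Lin's generalized Dehn twist \cite{Lin}, the smooth counterpart of the flop used in \cite{Sm}. We detect the products by their action on the homology of the based loop space. To see that they are not symplectic we use Floer homology in place of Seiberg--Witten theory. The obstruction takes the following form.

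\begin{theorem}\label{thm:vanish}
Let $(X,\omega)$ be a closed symplectic $4$-manifold that is neither rational nor ruled. Let $p\colon X\to Y$ be a map to a closed simply-connected manifold which annihilates the homology classes of the exceptional spheres. Then, for $k\geq1$, the image of $\pi_k(\Ham(X,\omega))\to\pi_k(\Map(X,Y),p)$ consists of elements of finite order.
\end{theorem}

The condition on $p$ is needed, since Hamiltonian families on blow-ups can be homotopically essential \cite{Ke}.

The closest earlier result is due to Lin \cite{Lin}. He proved that \eqref{eq:map} is not surjective for $k=1$ whenever $X$ contains a smoothly embedded $(-1)$- or $(-2)$-sphere, and that the cokernel often has infinite rank. His paper also records Kronheimer's observation that the bundle over $S^2$ defined by $\gamma_S$ has a twisted cohomology ring. On the four-torus with a linear form, Lou and Zhang \cite{LZ} showed that the homotopy groups of $\Diff_\partial(D^4)$ and $\Diff_\partial(S^1\times D^3)$ inject into the cokernels of \eqref{eq:map}. Smith and Ward \cite{SW} found non-symplectic families on Fano manifolds of higher dimension, using cohomology classes of mapping spaces. We are not aware of an earlier result in degrees $k\ge2$ for surfaces of general type.

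Several ideas below are borrowed. Seidel observed that the cohomology ring of a Hamiltonian bundle over $S^2$ splits if no fiber contains a holomorphic sphere, and McDuff generalized this; see \cite{Mc}. We cannot assume so much, because spheres do appear in families of almost-complex structures, and so we work with a single one. The proof combines Seidel's change of variables \cite{Se} with the cap action on Floer homology \cite{Fl,LO}. Lemma \ref{lem:dual} is a relative form of a theorem of F\'elix and Thomas \cite{FT}. Describing families of homotopy equivalences by derivations is classical. See \cite{BM}, and see \cite{He} for families of resolutions.

We do not know whether \eqref{eq:map} fails to be surjective for all closed symplectic $4$-manifolds. Our argument needs three spheres, so it also leaves open the degrees $k\geq2$ when only a single $(-1)$- or $(-2)$-sphere is given.

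\section{Floer homology for Hamiltonian loops}\label{sec:floer}

Let $(M,\omega)$ be a closed connected symplectic manifold with a compatible almost-complex structure $J$. Let $p\colon M\to Y$ be a smooth map to a closed simply-connected Riemannian manifold. We assume:
\begin{enumerate}
\item[$(*)$] There is a closed submanifold $D\subset M$ of codimension $2$, possibly empty, smoothly fibered by $J$-holomorphic spheres of Chern number $1$. Every non-constant $J$-holomorphic sphere covers one of these fibers, and $p$ is constant on each fiber.
\end{enumerate}
Put
\[
P=\{(x,\lambda)\in M\times\Map(S^1,Y)\ |\ \lambda(0)=p(x)\},\qquad S^1=\mathbb R/\Z .
\]
A loop $g_t$ of diffeomorphisms with $g_0=\mathrm{id}$ defines a section $\hat g\colon M\to P$, $\hat g(x)=(x,t\mapsto p(g_tx))$. Let $c\colon M\to P$ be the section defined by the constant loop.

\begin{proposition}\label{prop:floer}
Let $g_t$ be a Hamiltonian loop and $\alpha\in H^*(P;\Q)$. If $c^*\alpha=0$, then $\hat g^*\alpha=0$.
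\end{proposition}

The idea is that $\alpha$ acts by zero on Floer homology, while for the Hamiltonian generating $g_t$ the leading term of this action is the cap product with $\hat g^*\alpha$. We use the standard construction of Floer homology and of the Piunikhin--Salamon--Schwarz (PSS) maps; see \cite{HS,PSS} and \cite[Ch.\,12]{MS}. Let $\Lambda_0$ be the valuation ring of series $\sum a_iT^{\nu_i}$ with $a_i\in\Q$ and $0\le\nu_i\to\infty$. Let $CM$ be a rational Morse complex of $M$, and let $b=\dim H_*(M;\Q)$.

\begin{proof}
\emph{Step 1. Transversality and bubbling.}
We keep $J$ fixed and achieve transversality by perturbing Hamiltonian terms. For Floer trajectories this is \cite[Th.\,5.1]{FHS}; the perturbation is arbitrarily small and vanishes to second order along the periodic orbits.

Only moduli spaces of dimension $0$ and $1$ will occur, after imposing constraints or dividing by translations. They do not bubble, because by $(*)$ each bubble lowers the index of the principal part by at least $2$. Two cases need a comment. A bubble could be attached to a constant trajectory; we prevent this by keeping the periodic orbits off $D$. A bubble could also form at a marked point. The limiting value at that point then lies in the same fiber of $D$ as the value of the principal part. Meeting $D$ is a condition of codimension $2$ and the fiber has dimension $2$, so the expected dimension still drops by at least $2$. Hence the usual constructions work as in the semipositive case.

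\smallskip
\emph{Step 2. The Floer complex.}
Choose a Morse function $F$ such that the orbits $t\mapsto g_t(a)$ of its critical points miss $D$. Let $\phi^t$ be the flow of $\varepsilon F$, with $\varepsilon$ small. Let $H$ be a much smaller regular perturbation of the Hamiltonian generating $g_t\circ\phi^t$. Its $1$-periodic orbits are the loops $g_t(a)$, and they are non-degenerate.

The substitution $u(s,t)=g_t(v(s,t))$ turns Floer's equation for $(H,J)$ into Floer's equation for $J_t=g_t^*J$ and a small perturbation of $\varepsilon F$. It identifies the linearized operators, and hence the standard orientations. The cylinder $v$ converges to points at both ends, so it has an area $\omega(v)$, which differs from its energy by $O(\varepsilon)$.

By the mean value inequality there is $\hbar>0$, independent of small $\varepsilon$, with the following property: if the energy of $v$ is less than $2\hbar$, then all loops $v(s,\cdot)$ are shorter than the injectivity radius. Such a $v$ is homotopic to a path, so its area is zero. Therefore either $\omega(v)=0$, in which case we call $v$ \emph{thin}, or $\omega(v)\geq\hbar$.

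Counting trajectories with weights $T^{\omega(v)}$ gives a finite free $\Z/2$-graded complex $CF$ over $\Lambda_0$. Its reduction $CF_0$ modulo the maximal ideal counts thin trajectories. This is the local Floer complex of $(\varepsilon F,J_t)$, and it computes $H_*(M;\Q)$ \cite{Fl,Po}. Explicitly, extend $J_t$ over the disks used in the PSS construction. For small $\varepsilon$, the PSS solutions of area zero in the variable $v$ have too little energy to bubble, and they break only along thin trajectories. They define mutually inverse homotopy equivalences
\[
\Phi_0\colon CM\to CF_0,\qquad\Psi_0\colon CF_0\to CM.
\]

\smallskip
\emph{Step 3. There is no torsion.}
We also have the ordinary PSS maps for $(H,J)$,
\[
\Phi\colon CM\otimes\Lambda_0\to CF,\qquad\Psi\colon CF\to CM\otimes\Lambda_0 .
\]
The exponent of $T$ attached to a solution is its topological energy, corrected by the values of $\varepsilon F$ at the ends so that it equals $\omega(v)$ for a cylinder. For each of the two caps we add a constant $A$, large enough to make all exponents non-negative, here and in the homotopies below. Exponents add under gluing, and a glued sphere has exponent equal to its area plus $2A$.

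Glue the two caps and deform the Hamiltonian term to a small generic one. The solutions of area zero are then perturbations of the constant maps, and all others have positive area. Hence, on homology,
\begin{equation}\label{eq:pss}
\Psi\Phi=T^{2A}\,(1+\text{positive powers of }T).
\end{equation}

As $\Lambda_0$ is a valuation ring, $CF$ is a direct sum of some number $b'$ of copies of $\Lambda_0$ with zero differential and of complexes $\Lambda_0\xrightarrow{T^\nu}\Lambda_0$. Let $b''$ be the number of the latter with $\nu>0$. Step 2 gives $b'+2b''=b$, and \eqref{eq:pss} gives $b'\ge b$. So $b''=0$, and $CF$ is homotopy equivalent over $\Lambda_0$ to $\Lambda_0^b$ with zero differential. We may thus regard $\Phi$ and $\Psi$ as square matrices over $\Lambda_0$. By \eqref{eq:pss}, the matrices $T^{2A}\Phi^{-1}$ and $T^{2A}\Psi^{-1}$ also have entries in $\Lambda_0$.

\smallskip
\emph{Step 4. The action of $\alpha$.}
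Consider the following equations.
\begin{enumerate}
\item[(i)] Floer's equation for $(H,J)$, with a very small generic perturbation supported in a compact part of the cylinder. The dichotomy of Step 2 applies to its solutions.
\item[(ii)] A one-parameter family of equations on the sphere. It starts with (i) glued to the caps of $\Phi$ and $\Psi$ along infinitely long necks, and it ends with the equation for $J$-holomorphic spheres.
\item[(iii)] The analogous family in the variable $v$, with the caps of $\Phi_0$ and $\Psi_0$, where we keep only solutions of area zero. It ends with no Hamiltonian term, and there the solutions are the constant maps $v$, which are regular.
\end{enumerate}
Each domain contains a marked circle $\{0\}\times S^1$, so each solution gives a loop $\lambda(t)=u(0,t)=g_t(v(0,t))$ in $M$. Fix $E>4A$ and consider only solutions of exponent less than $E$. By Gromov compactness, and because $p$ is constant on every bubble, the loops $p\circ\lambda$ form an equicontinuous family.

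Let $U\subset M\times Y^{N-1}$ consist of the points $(x,y_1,\dots,y_{N-1})$ for which consecutive terms of the cyclic sequence $p(x),y_1,\dots,y_{N-1}$ are closer than the injectivity radius of $Y$. Geodesic interpolation gives a map $\iota\colon U\to P$. For $N$ large, the samples
\[
\mathrm{ev}(\lambda)=\bigl(\lambda(0),\,p\lambda(\tfrac1N),\dots,\,p\lambda(\tfrac{N-1}N)\bigr)
\]
of all our loops lie in a compact subset of $U$. Moreover, $x\mapsto\iota(\mathrm{ev}(t\mapsto g_tx))$ is homotopic to $\hat g$.

The points $(x,p(x),\dots,p(x))$ form a submanifold $M_0\subset U$. The class $\iota^*\alpha$ restricts to zero on $M_0$, since $c^*\alpha=0$. We may assume $\alpha$ homogeneous. Take a relatively compact neighborhood of the samples and of $M_0$. By Thom's theorem, on this neighborhood a non-zero multiple of $\iota^*\alpha$ is dual to a proper smooth map from an oriented manifold $Z$ \emph{whose image misses $M_0$}. Choose $Z$ generic with respect to the countably many moduli spaces at hand, and impose the constraint $\mathrm{ev}(\lambda)\in Z$. A bubble can affect only the first coordinate of $\mathrm{ev}(\lambda)$, so Step 1 applies to the constrained spaces.

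Counting constrained solutions of (i) defines an operator $\mathcal Z$ on $CF/T^E$, which commutes with the differential up to sign. If $u$ is a $J$-holomorphic sphere, then $p\circ u$ is constant and its sample lies in $M_0$. So the constrained moduli spaces are empty at the final end of (ii), and $\Psi\mathcal Z\Phi$ is null-homotopic modulo $T^E$. In terms of the matrices of Step 3, this says $\Psi\mathcal Z\Phi\equiv0\pmod{T^E}$. Hence
\[
\mathcal Z\equiv0\pmod{T^{E-4A}}.
\]
Therefore the thin part $\mathcal Z_0$ of $\mathcal Z$ acts by zero on the homology of $CF_0$.

On the other hand, (iii) shows that $\Psi_0\mathcal Z_0\Phi_0$ is homotopic to the operator that counts Morse flow lines through the cycle of those $x\in M$ with $\mathrm{ev}(t\mapsto g_tx)\in Z$. That operator induces the cap product with a non-zero multiple of $\hat g^*\alpha$. By Poincar\'e duality, $\hat g^*\alpha=0$.
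\end{proof}

\section{Hamiltonian families and mapping spaces}\label{sec:families}

Let $X$, $Y$ and $p$ be as in Theorem \ref{thm:vanish}, and form $c\colon X\to P$ as in \S\ref{sec:floer}. An element $\xi\in\pi_k(\Map(X,Y),p)$ can be viewed as an $S^{k-1}$-family of loops in $\Map(X,Y)$. It therefore defines a map $\hat\xi\colon S^{k-1}\times X\to P$.

\begin{lemma}\label{lem:dual}
If $\xi$ has infinite order, there is $\alpha\in H^*(P;\Q)$ with $c^*\alpha=0$ and $\hat\xi^*\alpha\ne0$.
\end{lemma}

\begin{proof}
Let $(\mathrm S(W),d)$ be the minimal Sullivan model of $Y$. Let $B$ be the algebra of rational polynomial forms on $X$, and let $p^*\colon\mathrm S(W)\to B$ model $p$. The map $S^k\times X\to Y$ given by $\xi$ is modeled by
\[
w\mapsto p^*w+\sigma_k\,\theta(w)\in H^*(S^k)\otimes B,
\]
where $\sigma_k$ generates $\tilde H^k(S^k)$ and $\theta$ is a closed $p^*$-derivation of degree $-k$. The class $[\theta]$ in the homology of the complex of derivations vanishes only if $\xi$ has finite order \cite{Bg,HMR}.

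Pulling back the model of the free loop space \cite{VS} gives the model $B\otimes\mathrm S(\overline W)$ of $P$, where $\overline W$ is $W$ with degrees lowered by one. In this model $c$ sends $\overline W$ to zero, and $\hat\xi$ sends $\bar w$ to $\pm\sigma_{k-1}\theta(w)$. The subcomplex $N=B\otimes\overline W$ is a semifree $B$-module. Up to a shift, the complex of derivations is $\Hom_B(N,B)$.

By Poincar\'e duality, integration over $X$ gives a quasi-isomorphism of $B$-modules from $B$ to its shifted linear dual. Hence $(\theta,\alpha)\mapsto\int_X\theta(\alpha)$ identifies the homology of $\Hom_B(N,B)$ with the dual of $H(N)$. Since $[\theta]\ne0$, some cocycle $\alpha\in N$ has $\int_X\theta(\alpha)\neq0$. This $\alpha$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
We use the following known fact \cite[\S1]{MS1}. If a closed symplectic $4$-manifold contains a connected embedded symplectic surface of positive Chern number, other than an exceptional sphere, then it is rational or ruled.

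For generic compatible $J$, every simple $J$-sphere in $X$ is regular, so it has positive Chern number. Perturbing it and smoothing its double points gives an embedded symplectic surface. By the quoted fact, the sphere was an embedded exceptional sphere to begin with. Two such spheres cannot meet, since smoothing their union would give a connected surface of Chern number $2$. So the simple $J$-spheres are finitely many disjoint exceptional spheres. As $\pi_2(Y)=H_2(Y;\Z)$, we can deform $p$ to a smooth map that is constant on each of them. Then $(*)$ holds for $X$.

Put $m=k-1$. Represent a given element of $\pi_k(\Ham(X,\omega))$ by a smooth family of loops $g^y_t$, $y\in S^m$, equal to the identity for $t$ near $0$. Let $\xi$ be its image in $\pi_k(\Map(X,Y),p)$. For $m=0$, Proposition \ref{prop:floer} and Lemma \ref{lem:dual} show that $\xi$ has finite order.

For $m>0$, pull the family back by a map $T^m\to S^m$ of degree one. Let $H^y_t$ be the Hamiltonian of mean zero generating $g_t^y$. Consider
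\[
M=X\times T^m\times T^m,\qquad \omega+\textstyle\sum dy_j\wedge d\eta_j,
\]
with the product of $J$ and a constant complex structure. The composite $M\to X\to Y$ satisfies $(*)$. The Hamiltonian $(x,y,\eta)\mapsto H^y_t(x)$ generates
\[
G_t(x,y,\eta)=\bigl(g^y_tx,\ y,\ \eta\pm f_t(x,y)\bigr),\qquad f_t(x,y)=\int_0^t(\partial_yH^y_\tau)(g^y_\tau x)\,d\tau .
\]
Since $g_1^y=\mathrm{id}$ and $G_1$ is symplectic, $f_1$ does not depend on $x$. Its mean over $X$ is zero, so $f_1=0$. Thus $G_t$ is a Hamiltonian loop.

Let $\alpha\in H^*(P;\Q)$ satisfy $c^*\alpha=0$. Apply Proposition \ref{prop:floer} to $G_t$ and to the pull-back of $\alpha$. It says that $\hat\xi^*\alpha$ pulls back to zero under $M\to S^m\times X$. This map is injective on cohomology, so $\hat\xi^*\alpha=0$. By Lemma \ref{lem:dual}, $\xi$ has finite order.
\end{proof}

\section{Twists along $(-2)$-spheres}\label{sec:twists}

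Let $S\subset X$ be a smoothly embedded oriented $(-2)$-sphere. A tubular neighborhood of $S$ is $\SO(3)\times_{\SO(2)}D^2$. The complement of $S$ in it is $\SO(3)\times(0,1]$, with projection $(a,r)\mapsto a\mathbf n$ to $S=S^2$, where $\mathbf n$ is the pole fixed by $\SO(2)$. Choose a smooth based null-homotopy $h(r,t)\in\SO(3)$ such that $h(r,t)$ is the rotation by $4\pi t$ about $\mathbf n$ for $r$ near $0$, and $h(r,t)=1$ for $r$ near $1$. Following \cite{Lin}, set
\[
\gamma_S(t)(a,r)=(a\,h(r,t),r).
\]
Near $S$ this is a rotation of the fibers. So it extends to a loop of diffeomorphisms of $X$ supported in the neighborhood.

Fix a base point outside the neighborhoods of the spheres under consideration, and let $G$ be the group of diffeomorphisms fixing it. Then $H_*(G;\Q)$ acts on the Pontryagin algebra $H_*(\Omega X;\Q)$. Elements of $\pi_k(G)$ are primitive, so they act by derivations of degree $k$. By Samelson's theorem, Samelson products act by graded commutators, up to sign. We regard elements of $\pi_2(X)$ as classes in $H_1(\Omega X;\Q)$.

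\begin{lemma}\label{lem:twist}
After possibly replacing $\gamma_S$ by its inverse, the following holds. If $x\in\pi_2(X)$ is represented by a map transverse to $S$, then
\[
\gamma_S\cdot x=\sum_q\mathrm{sign}(q)\,s_q^2 .
\]
Here $q$ runs over the intersection points, and $s_q\in\pi_2(X)$ is the class of $S$, joined to the base point by a path in $x$ ending at $q$.
\end{lemma}

\begin{proof}
We may assume that $x$ meets the neighborhood in fiber disks. The class $\gamma_S\cdot x$ is the Hurewicz image of the element of $\pi_3(X)=\pi_2(\Omega X)$ that measures the difference between the track of $x$ and the constant track. This element is a sum of contributions from the disks.

The track of the disk over $\mathbf n$, projected to $S$, is
\[
(\rho,r,t)\mapsto\rho\,h(r,t)\,\mathbf n,\qquad\rho\in\SO(2).
\]
The connecting map $\pi_2(S^2)\to\pi_1(\SO(2))$ sends a generator to twice a generator. So $(r,t)\mapsto h(r,t)\mathbf n$ has degree $\pm1$, and we may choose $h$ so that $-\mathbf n$ has one regular preimage. The preimage of $-\mathbf n$ under the track is then one round circle, whose framing turns once. Hence the disk contributes the Hopf class of $S$, up to a universal sign. Finally, the Hurewicz image of the Hopf class in $H_2(\Omega S^2)$ is, up to sign, the square of the generator of $H_1(\Omega S^2)$.
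\end{proof}

We now study the derivations that result. Let $\mathcal T=\Q\langle r_1,\dots,r_n\rangle$ be the free associative algebra on $n\ge3$ generators of degree one, and let $V$ be their span. Given a symmetric matrix $(m_{ij})$ with no zero entries, define derivations of degree one by
\begin{equation}\label{eq:D}
D_i(r_j)=m_{ij}\,r_i^2 .
\end{equation}
Let $\g=\bigoplus\g_k$ be the graded Lie algebra they generate.

\begin{lemma}\label{lem:algebra}
We have $\dim\g_k=\ell_k(n)$, and no non-zero element of $\g_k$ is an inner derivation of $\mathcal T$.
\end{lemma}

\begin{proof}
From \eqref{eq:D} we get
\begin{equation}\label{eq:square}
D_i(r_j^2)=m_{ij}(r_i^2r_j-r_jr_i^2).
\end{equation}
In particular $D_i(r_i^2)=0$, so $D_i^2=0$.

Let $I\subset\mathcal T$ be the two-sided ideal generated by the squares $r_i^2$. Each $D_i$ maps $\mathcal T$ into $I$ and preserves $IV$. Call a sequence of indices, or the corresponding word, \emph{reduced} if consecutive terms are distinct. The reduced words form a basis of $\mathcal T/I$. The words
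\[
[i_1\dots i_k]=r_{i_1}\cdots r_{i_{k-1}}r_{i_k}^2,\qquad(i_1,\dots,i_k)\text{ reduced},
\]
form a basis of $I/IV$. By \eqref{eq:square}, for $j\neq i_k$ we have $D_j[i_1\dots i_k]\equiv\pm m_{ji_k}[i_1\dots i_kj]$ modulo $IV$. Hence, for every reduced sequence and every $j$,
\begin{equation}\label{eq:key}
D_{i_k}\cdots D_{i_1}(r_j)\equiv\pm\,m_{ji_1}m_{i_1i_2}\cdots m_{i_{k-1}i_k}\,[i_1\dots i_k]\pmod{IV}.
\end{equation}

The coefficient in \eqref{eq:key} is non-zero, so these operators are linearly independent. Thus the associative algebra generated by the $D_i$ is $\Q\langle D_1,\dots,D_n\rangle/(D_1^2,\dots,D_n^2)$. Its Hilbert series is the right-hand side of \eqref{eq:ell}. It is the enveloping algebra of the graded Lie algebra with generators $D_i$ and relations $[D_i,D_i]=0$. By the Poincar\'e--Birkhoff--Witt theorem, that Lie algebra is $\g$, and $\dim\g_k=\ell_k(n)$.

Suppose now that $0\ne D\in\g_k$ and $D=[u,\cdot\,]$, with $u\in\mathcal T$ of degree $k$. We claim that $u\in I$. Otherwise some reduced word $w$ occurs in $u$. Since $n\ge3$, there is a letter $r_j$ different from the first and last letters of $w$. The reduced word $r_jw$ occurs in $r_ju$ but not in $ur_j$, which contradicts $D(r_j)\in I$.

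So $u\in I$, and $D(r_j)\equiv\pm r_ju$ modulo $IV$ for all $j$. Expand $D$ in the operators \eqref{eq:key}, and pick a sequence $(i_1,\dots,i_k)$ with non-zero coefficient. For $j\ne i_1$, the word $[i_1\dots i_k]$ occurs in $D(r_j)$ but does not begin with $r_j$. This is a contradiction.
\end{proof}

\section{The monodromy of the exceptional curve}\label{sec:monodromy}

We return to the surface $X$ and the curve $C$ of \S\ref{intro}. By \eqref{eq:hyp} we have $p_g(X)\geq1$, so $b^+(X)\geq3$ and $X$ is neither rational nor ruled.

\begin{proposition}\label{prop:three}
Under assumption \eqref{eq:hyp}, the minimal model $X'$ contains three spheres satisfying the hypotheses of Theorem \ref{thm:spheres}.
\end{proposition}

\begin{proof}
Write $K_X$ as the pull-back of the nef divisor $K_{X'}$ plus an effective divisor $R$ whose support is the exceptional locus of $X\to X'$. Every holomorphic $2$-form vanishes along $R$, so $C$ is not a component of $R$. Since $K_X\cdot C=0$, the curve $C$ is disjoint from $R$. We regard it as a $(-2)$-curve in $X'$.

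Suppose first that $X'$ is not of general type. If its Kodaira dimension is $0$, it is a K3 surface, because $p_g\ge1$ and tori contain no rational curves. If its Kodaira dimension is $1$, then $C$ lies in a fiber of the elliptic fibration, so the Euler number is positive. In both cases $X'$ is diffeomorphic to a minimal elliptic surface of positive Euler number. Such a surface contains the $E_8$-plumbing \cite[\S\S7.3,\,8.3]{GS}. So it contains a chain of three $(-2)$-spheres, which suffices.

Suppose now that $X'$ is of general type. Atiyah's simultaneous resolution \cite{At} gives a smooth family $\{X(t)\}_{t\in\Delta}$ with $X(0)=X$, in whose total space $C$ has normal bundle $\mathcal O(-1)^{\oplus2}$. Hence the first-order obstruction in $H^1(C;\mathcal O_C(C))$ to deforming $C$ with $t$ is non-zero. By Serre duality, \eqref{eq:hyp} says that the map $H^1(C;\mathcal O_C(C))\to H^2(X;\mathcal O_X)$ is injective. This map sends the obstruction to the derivative of the $(0,2)$-part of $[C]$, up to a non-zero factor; see \cite{Bl} or \cite[\S5]{Sm}. Therefore
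\begin{equation}\label{eq:nothodge}
\text{$[C]$ is not of type $(1,1)$ on all the surfaces $X(t)$.}
\end{equation}
After shrinking $\Delta$, we can blow down in the family to obtain minimal surfaces $X'(t)$ \cite{Ii}. Statement \eqref{eq:nothodge} holds for these as well.

The $5$-canonical maps give a holomorphic map from $\Delta$ to a Hilbert scheme, sending $t$ to the canonical model of $X'(t)$ \cite[Ch.\,VII]{BHPV}. The Zariski closure of its image is irreducible. Over a smooth dense Zariski open subset $\mathcal B$ of this closure, the minimal resolutions of the canonical models form a smooth projective family. Over some small disk $\Delta'\subset\Delta$ that maps to $\mathcal B$, this family pulls back to $\{X'(t)\}$.

Let $\Gamma$ be the monodromy group of the family over $\mathcal B$, acting on $H^2(X')$. Let $\mathbf G$ be the identity component of its Zariski closure. We use two theorems of Deligne \cite[4.1.2, 4.2.9]{De}. First, $\mathbf G$ is semisimple. Second, the Hodge components of a class invariant under a finite-index subgroup of $\Gamma$ are flat.

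We claim that $\mathbf G$ does not fix $[C]$. If it did, the $(0,2)$-component $\beta$ of $[C]$ would be constant over $\Delta'$. Writing $F_t^\bullet$ for the Hodge filtration, we would have
\[
\bar\beta\in F^2_t,\qquad[C]-\beta\in F^1_t\qquad(t\in\Delta').
\]
These conditions are holomorphic in $t$, so they would hold on all of $\Delta$. Since $[C]\in F^1_0$, this gives $\beta\in F^1_0\cap\overline{F^2_0}=0$. Then $[C]\in F^1_t$ for all $t$, contrary to \eqref{eq:nothodge}.

The orbit $O=\mathbf G\cdot[C]$ spans a subspace of dimension at least $3$. Indeed, the isometry group of a non-zero symmetric form on a space of dimension at most $2$ is solvable, so $\mathbf G$ would act trivially on a smaller span. The variety $O^3$ is irreducible. Linear independence and pairwise non-orthogonality are Zariski open conditions on it. Each can be satisfied, the second on the diagonal. The orbit of $[C]$ under $\Gamma\cap\mathbf G$ is Zariski dense in $O$, so it contains a triple satisfying both.

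Elements of $\Gamma$ are induced by orientation-preserving diffeomorphisms of $X'$ that fix $K_{X'}$. So these three classes are represented by embedded $(-2)$-spheres, and (b) holds with $e$ dual to $K_{X'}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:spheres}}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
We first choose a target. A unimodular form is rationally equivalent to a diagonal form with entries $\pm1$. So there are integral classes $a_i$ forming a basis of $H^2(X';\Q)$, with $a_i\cdot a_j=\pm N\delta_{ij}$ for some $N>0$. Let $Y$ be the connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$ with the same signs.

The map $X'\to K(H_2(Y;\Z),2)$ given by the $a_i$ lifts to $Y$. Indeed, the only obstruction lies in $H^4(X';\pi_3(Y))$. The group $\pi_3(Y)$ is free abelian, and the components of the obstruction are the quadratic relations of $H^*(Y)$ evaluated on the $a_i$, which vanish. The lift induces an isomorphism on $H_2(\,\cdot\,;\Q)$ that scales the intersection form.

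Let $p\colon X\to X'\to Y$ be the composite with the blow-down. It annihilates the exceptional classes of every symplectic form on $X$. By Theorem \ref{thm:vanish},
\begin{equation}\label{eq:torsion}
\text{$\Sigma_k$ maps to elements of finite order in $\pi_k(\Map(X,Y),p)$.}
\end{equation}

Move the spheres $S_i$ off the blown-up points, so that they lie in $X$. Put $H=H_2(Y;\Q)$ and $r_i=p_*[S_i]$, and let $V\subset H$ be the span of the $r_i$. We also write $e$ for the image of $e$ in $H$. By \cite{Ne}, the Pontryagin algebra $\mathcal A=H_*(\Omega Y;\Q)$ is the tensor algebra on $H$, placed in degree one, modulo the single relation $Q=0$. Here $Q\in H\otimes H$ is the inverse of the intersection form.

Write $Q=e^2/(e\cdot e)+Q'$ with $Q'\in e^\perp\otimes e^\perp$. Choose a linear projection $\pi\colon e^\perp\to V$, and put $\Theta=(\pi\otimes\pi)Q'\in\mathcal T$. The assignments
\[
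x\mapsto\begin{pmatrix}\pi x&0\\0&\pi x\end{pmatrix}\quad(x\in e^\perp),\qquad
e\mapsto\begin{pmatrix}0&-(e\cdot e)\Theta\\1&0\end{pmatrix}
\]
send $Q$ to zero. So they define a homomorphism from $\mathcal A$ to $2\times2$ matrices over $\mathcal T$, which is the diagonal embedding on words in the $r_i$. Hence the subalgebra of $\mathcal A$ generated by $V$ is the free algebra $\mathcal T$. Moreover, the upper left entry gives a degree-preserving retraction of $\mathcal T$-bimodules
\[
\varphi\colon\mathcal A\to\mathcal T .
\]

Let $\mathcal R\subset H_*(\Omega X;\Q)$ be the subalgebra generated by the spheres $S_j$, joined to the base point by arbitrary paths. Then $p_*\mathcal R=\mathcal T$. By Lemma \ref{lem:twist}, the loop $\gamma_{S_i}$ preserves $\mathcal R$, and
\[
p_*(\gamma_{S_i}\cdot a)=D_i(p_*a)\qquad(a\in\mathcal R),
\]
where $D_i$ is given by \eqref{eq:D} with $m_{ij}=S_i\cdot S_j$. Let $L_k\subset\pi_k(G)$ be the subgroup generated by the $k$-fold Samelson products of the $\gamma_{S_i}$. Each $\xi\in L_k$ then determines $D_\xi\in\g_k$ by $p_*(\xi\cdot a)=D_\xi(p_*a)$. The map $\xi\mapsto D_\xi$ is a homomorphism whose image spans $\g_k$.

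Suppose that the image of $\xi\in L_k$ in $\pi_k(\hAut(X))$ lies in the image of $\Sigma_k$. We show that $D_\xi=0$. By \eqref{eq:torsion}, after replacing $\xi$ by a multiple we may assume that $p\circ\xi$ is trivial in $\pi_k(\Map(X,Y),p)$. Consider the evaluation fibration $\Map(X,Y)\to Y$. Its exact sequence shows that, as a family of based maps, $p\circ\xi$ comes from some $u\in\pi_{k+1}(Y)=\pi_k(\Omega Y)$. On loop spaces, this family is $\Omega p$ followed by conjugation by the loops of $u$. Therefore, up to the sign of $u$,
\[
D_\xi(a)=[u,a]\in\mathcal A\qquad\text{for all }a\in\mathcal T .
\]
Applying $\varphi$ gives $D_\xi=[\varphi(u),\cdot\,]$ on $\mathcal T$. By Lemma \ref{lem:algebra}, $D_\xi=0$.

It follows that the image of $L_k$ in the quotient of $\pi_k(\hAut(X))$ by the image of $\Sigma_k$ has rank at least $\dim\g_k=\ell_k(n)$. This image factors through $\pi_k(\Diff(X))/\Sigma_k$, which proves both assertions.
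\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rank estimates follow from Proposition \ref{prop:three} and Theorem \ref{thm:spheres}. If $k\ge2$ or $b_1(X)=0$, the image of \eqref{eq:map} lies in $\Sigma_k$. Since $\ell_k(3)>0$, the map is not surjective. In the remaining case, $k=1$ and $b_1(X)>0$, non-surjectivity is Lin's theorem \cite{Lin}, applied to the sphere $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London A 247 (1958).
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Be} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986.
\bibitem{Bg} A. Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. 17 (2015).
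\bibitem{BM} A. Berglund, I. Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. 224 (2020).
\bibitem{Bl} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972).
\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{FT} Y. F\'elix, J.-C. Thomas, \emph{Monoid of self-equivalences and free loop spaces}, Proc. Amer. Math. Soc. 132 (2004).
\bibitem{Fl} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989).
\bibitem{FHS} A. Floer, H. Hofer, D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
\bibitem{FM} R. Friedman, J. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997).
\bibitem{GS} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
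\bibitem{He} T. Hertl, \emph{Fibrewise orbifold resolutions with applications to $\mathrm G_2$-moduli spaces}, arXiv:2606.21128.
\bibitem{HMR} P. Hilton, G. Mislin, J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.
\bibitem{HS} H. Hofer, D. Salamon, \emph{Floer homology and Novikov rings}, The Floer memorial volume, Birkh\"auser, 1995.
\bibitem{Ii} S. Iitaka, \emph{Deformations of compact complex surfaces II}, J. Math. Soc. Japan 22 (1970).
\bibitem{Ke} J. Kedra, \emph{Evaluation fibrations and topology of symplectomorphisms}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{LO} H. V. L\^e, K. Ono, \emph{Cup-length estimates for symplectic fixed points}, Contact and symplectic geometry, Cambridge Univ. Press, 1996.
\bibitem{Li} T.-J. Li, \emph{Smoothly embedded spheres in symplectic 4-manifolds}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{Lin} J. Lin, \emph{The family Seiberg--Witten invariant and non-symplectic loops of diffeomorphisms}, arXiv:2208.12082.
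\bibitem{LZ} H. Lou, S. Zhang, \emph{Infinitely many nonisotopic symplectic forms on the four-torus}, arXiv:2612.10462.
\bibitem{Mc} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000).
\bibitem{MS1} D. McDuff, D. Salamon, \emph{A survey of symplectic 4-manifolds with $b^+=1$}, Turkish J. Math. 20 (1996).
\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{Ne} J. Neisendorfer, \emph{The rational homotopy groups of complete intersections}, Illinois J. Math. 23 (1979).
\bibitem{PSS} S. Piunikhin, D. Salamon, M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, Contact and symplectic geometry, Cambridge Univ. Press, 1996.
\bibitem{Po} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.
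\bibitem{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).
\bibitem{Sm} G. Smirnov, \emph{From flops to diffeomorphism groups}, Geom. Topol. 26 (2022).
\bibitem{SW} I. Smith, A. Ward, \emph{Mapping-space Gromov--Witten classes and the Fano variety of lines}, arXiv:2611.05324.
\bibitem{VS} M. Vigu\'e-Poirrier, D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976).
\end{thebibliography}

\end{document}
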